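\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SL}{{\mathcal{L}}}
\newcommand{\Emb}{{\mathfrak{Emb}}}
\newcommand{\Hor}{{\mathfrak{Hor}}}
\newcommand{\FHor}{{\mathfrak{FHor}}}
\newcommand{\Dir}{{\mathfrak{Dir}}}
\newcommand{\FDir}{{\mathfrak{FDir}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

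\begin{document}

\title[Horizontal embeddings in Engel space]{An elementary proof of the $h$--principle for horizontal embeddings in Engel space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fern\'andez, Mart\'inez-Aguinaga and Presas: in the standard Engel $\R^4$, horizontal embeddings of the circle satisfy the $h$--principle on fundamental groups. The argument treats all homotopy groups at once, so it also recovers the weak equivalence of Casals and del Pino for $\R^4$. It consists of two explicit deformations and uses no transversality theorem. Self--intersections are excluded by the positivity of the integral of a square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

Since the work of Bennequin \cite{Bennequin} it has been known that Legendrian knots in $\R^3$ are not governed by their formal data. Knots tangent to the standard Engel structure of $\R^4$ behave differently. Adachi \cite{Adachi} and Geiges \cite{Geiges} showed that their only invariant is the rotation number. In other words, the inclusion of the space $\Hor(\R^4)$ of horizontal embeddings into the space $\FHor(\R^4)$ of formal ones is bijective at $\pi_0$--level.

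Fern\'andez, Mart\'inez-Aguinaga and Presas proved that it is also an isomorphism at $\pi_1$--level \cite[Theorem 7.1.1]{FMP}. They cap a loop with a generic disk of horizontal immersions and cancel the double points in pairs, by means of singularity theory, Legendrian finger moves and the classification of Legendrian unknots. Independently, Casals and del Pino \cite{CP} obtained a complete $h$--principle in every Engel manifold, once the closed orbits of the kernel are discarded. Theirs is the shortest earlier proof known to us. It invokes Gromov's convex integration theorem and the genericity theorem of \cite{PP}, stratifies the tangencies with the kernel, and reduces to a local model through several triangulations given by Thurston's jiggling. The model is then solved with wrinkles and nested Reidemeister moves of the front. Later, Mart\'inez-Aguinaga and del Pino \cite{MP} extended the result to bracket--generating distributions.

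In this article we prove the $h$--principle in $\R^4$ using only calculus and basic properties of fibrations. The idea is the following. A horizontal curve is determined, up to its initial point, by its projection to the $(x,w)$--plane. A closed arc of the projection lifts to a closed arc exactly when $\int P(x)\,dw=0$ along it for every polynomial $P$ of degree at most $2$. So if $dw$ is itself a positive multiple of $P(x)\,dt$ for one such $P\neq0$, then no arc can close up, however $x$ oscillates. This produces embedded local models with arbitrary prescribed displacement, together with an isotopy that creates them out of a straight segment, and their crossings never have to be located.

Section \ref{sec:formal} fixes the notation. In Section \ref{sec:directed} we replace formal horizontal embeddings by embeddings whose planar projection is immersed. In Section \ref{sec:main} we state the main theorem, reduce it to Proposition \ref{prop:core}, and deduce that $\pi_1(\Hor(\R^4))\cong\Z\oplus\Z_2$. That proposition is proved in Section \ref{sec:core}.

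Several ingredients are borrowed. The plan of passing to an open condition and then inserting many small \emph{controllers} is that of \cite{CP,MP}, and it has a precedent in Murphy's work \cite{Murphy}; compare also \cite[Lemma 7.2.1]{FMP}. As in \cite{MP}, we regard the distribution as a connection over a plane. Section \ref{sec:directed} proves by hand an instance of Gromov's theory of directed embeddings (\cite[2.4.5]{Gromov}, \cite[Chapter 19]{EM}), with Thurston's figure--eight corrugation (see \cite{Levy,Theilliere}). Choosing a control in the span of the constraints, so that a square appears, is the Gramian argument of linear control theory. Our contribution is to use it to obtain embeddedness (Lemma \ref{lem:controller}), and to insert the resulting models with a partition of unity, in a single step. Unlike \cite{CP,MP}, we only deal with the standard $\R^4$.

\section{Horizontal embeddings and plane curves.}\label{sec:formal}

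Let $\SD=\ker(dy-z\,dx)\cap\ker(dz-w\,dx)$ on $\R^4(x,y,z,w)$, and let $\NS^1=\R/2\pi\Z$. Fix any $1\leq r\leq\infty$; in \cite{FMP} one has $r\geq5$. Curves are of class $C^r$ and spaces of curves carry the $C^r$--topology. We write $\SL X$ for the space of $C^{r-1}$--maps $\NS^1\to X$. Families are only required to be continuous in their parameters.

\subsection{Formal horizontal embeddings in $\R^4$.}

\begin{definition}
The space $\Hor(\R^4)$ of \emph{horizontal embeddings} consists of those $\gamma\in\Emb(\NS^1,\R^4)$ that are everywhere tangent to $\SD$. The space $\FHor(\R^4)$ of \emph{formal horizontal embeddings} consists of the pairs $(\gamma,F_s)$ in which
\begin{itemize}
\item[(i)] $\gamma\in\Emb(\NS^1,\R^4)$ and $F_s$, $s\in[0,1]$, is a path in $\SL(\R^4\setminus\{0\})$ starting at $\gamma'$,
\item[(ii)] $F_1$ is a section of $\gamma^*\SD$.
\end{itemize}
The first space is included in the second one by taking $F_s\equiv\gamma'$.
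\end{definition}

\subsection{Moments and defects.}
Put $p_1=xw-z$ and $p_2=x^2w-2xz+2y$. Then $(x,w,p_1,p_2)$ are global coordinates, which we use from now on. Since
\begin{align*}
dp_1-x\,dw&=-(dz-w\,dx),\\
dp_2-x^2dw&=2(dy-z\,dx)-2x(dz-w\,dx),
\end{align*}
the distribution is given by
\[ dp=\theta,\qquad\text{where } p=(p_1,p_2)\text{ and }\theta=(x,x^2)\,dw. \]
We write curves as $\gamma=(c,p)$, where $c=(x,w)$ is the planar projection.

\begin{definition}
The \emph{moment} of a plane arc is the integral of $\theta$ along it; it is a vector of $\R^2$. The \emph{defect} of $\gamma=(c,p)$ is the $\R^2$--valued $1$--form $e=dp-c^*\theta$ on $\NS^1$.
\end{definition}

A curve is tangent to $\SD$ exactly where its defect vanishes. Any pair $(c,e)$ with $\int_{\NS^1}(c^*\theta+e)=0$ comes from a closed curve, which is unique once $p(0)$ is given. We will describe deformations through the pair $(c,e)$, always keeping $p(0)$ fixed.

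Given $a\in\R$ and a $C^r$--function $\phi$ on an interval, consider the \emph{shear} $\Phi(x,w)=(a+x,\phi(x)+w)$. Substituting, we get
\begin{equation}\label{eq:shear}
\Phi^*\theta=S_a\theta+dG,\qquad S_a(v_1,v_2)=(v_1,v_2+2av_1),
\end{equation}
where $G$ is a primitive of $(a,a^2)\,dw+(a+x,(a+x)^2)\,\phi'(x)\,dx$. In particular, a shear acts on the moments of closed arcs by the linear isomorphism $S_a$.

\subsection{Keeping a family embedded.}

\begin{lemma}\label{lem:compact}
Let $f_k:\NS^1\to\R^d$ be a compact family of immersions.
\begin{itemize}
\item[(i)] There are $\ell,\mu>0$ such that any curve $f$ with $|f'-f_k'|\leq\frac12|f_k'|$, for some $k$, satisfies $|f(t)-f(t')|\geq\mu\dist(t,t')$ whenever $\dist(t,t')\leq\ell$.
\item[(ii)] If the $f_k$ are embeddings and $\ell>0$, there is $\varepsilon>0$ such that any curve $f$ with $|f-f_k|\leq\varepsilon$, for some $k$, satisfies $f(t)\neq f(t')$ whenever $\dist(t,t')\geq\ell$.
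\end{itemize}
\end{lemma}
\begin{proof}
For (i), choose $\ell$ so that the unit tangents of each $f_k$ at times at most $\ell$ apart have inner product at least $\frac34$. Between $t$ and $t'$, the component of $f'$ in the direction of $f_k'(t)$ is then at least $\mu=\frac14\min|f_k'|$. For (ii), take $\varepsilon$ to be a third of the minimum of $|f_k(t)-f_k(t')|$ over all $k$ and $\dist(t,t')\geq\ell$.
\end{proof}

\section{Directed embeddings in $\R^4$.}\label{sec:directed}

Identify $\R^4$ with the quaternions $\HH$ through $x+iw+(p_1+ip_2)j$. The planar projection becomes the orthogonal projection $\pr:\HH\to\C$. Set $\HH^*=\HH\setminus\{0\}$ and $\Omega=\HH\setminus\ker(\pr)$.

\subsection{The spaces $\Dir(\R^4)$ and $\FDir(\R^4)$.}

\begin{definition}
An embedding $\gamma=(c,p)$ is \emph{directed} if $c$ is an immersion, that is, if $\gamma'\in\SL\Omega$. These embeddings form the space $\Dir(\R^4)$. We define $\FDir(\R^4)$ like $\FHor(\R^4)$, with $F_1\in\SL\Omega$ in place of condition (ii).
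\end{definition}

Note that $\Dir(\R^4)$ is open in the space of all curves. As $\R^4=\SD\oplus\ker(\pr)$ at every point, we have $\Hor(\R^4)\subseteq\Dir(\R^4)$ and $\FHor(\R^4)\subseteq\FDir(\R^4)$.

\subsection{A fibration.}

\begin{lemma}\label{lem:fibration}
The following map is a Serre fibration:
\[ Q:\Emb(\NS^1,\R^4)\times\SL\Omega\longrightarrow\SL\HH^*,\qquad Q(\gamma,F)=F\cdot(\gamma')^{-1}. \]
\end{lemma}
\begin{proof}
Everything below depends on a parameter $k$ in a cube, which we omit. We are given $(\gamma,F)$ and a path $q_s\in\SL\HH^*$ with $q_0\gamma'=F$. We must find embeddings $\gamma_s$ with $\gamma_0=\gamma$ and $q_s\gamma_s'\in\SL\Omega$. We can subdivide $[0,1]$, in a way that depends only on $q$, and lift over one piece at a time. So we may assume that
\[ \rho=\rho(s):=\max_{k,t}|q_sq_0^{-1}-1|\leq\tfrac1{26}. \]

Consider the figure eight $M(t)=\frac12\sin2t-i\cos t$. Its derivative $M'(t)=1-2\sin^2t+i\sin t$ has modulus at most $\sqrt2$, and at each time
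\begin{equation}\label{eq:eight}
\operatorname{Re}M'\geq\tfrac12\qquad\text{or}\qquad|\operatorname{Im}M'|\geq\tfrac12.
\end{equation}
Let $\nu=\pr F/|\pr F|$ and $A=|F|\,q_0^{-1}\nu$, so that $|A|=|\gamma'|$. For a mollification $\tilde A$ of $A$ in the variable $t$ and a positive integer $N$, define
\[ \gamma_s(t)=\gamma(t)+\frac{8\rho(s)}{N}\,\tilde A(t)M(Nt). \]
Taking $\tilde A$ uniformly close to $A$ and then $N$ large, we have
\[ \gamma_s'=\gamma'+8\rho AM'(Nt)+\rho R,\qquad|R|\leq|\gamma'|. \]
Hence $|\gamma_s'-\gamma'|\leq13\rho|\gamma'|\leq\frac12|\gamma'|$. By Lemma \ref{lem:compact}, all the $\gamma_s$ are embeddings if $N$ is large.

If $\rho(s)=0$, then $\gamma_s=\gamma$ and $q_s\gamma_s'=F$. Otherwise, write
\[ q_s\gamma_s'=\bigl[F+8\rho|F|\,\nu M'(Nt)\bigr]+\bigl[\rho\,q_0R+(q_sq_0^{-1}-1)\,q_0\gamma_s'\bigr]. \]
The first bracket projects to $\nu\bigl(|\pr F|+8\rho|F|M'(Nt)\bigr)$, which has modulus at least $4\rho|F|$ by \eqref{eq:eight}. The second one has norm at most $\rho|F|+\frac32\rho|F|$. Therefore $\pr(q_s\gamma_s')\neq0$.
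\end{proof}

\begin{corollary}\label{cor:directed}
The inclusions of $\Dir(\R^4)$ and of $\FHor(\R^4)$ into $\FDir(\R^4)$ are weak homotopy equivalences.
\end{corollary}
\begin{proof}
The fiber of $Q$ over the constant loop $1$ is $\Dir(\R^4)$. The substitution $F_s=q_s\gamma'$ identifies the homotopy fiber with $\FDir(\R^4)$. The first claim thus follows from Lemma \ref{lem:fibration}.

The map $\FDir(\R^4)\to\Emb(\NS^1,\R^4)\times\SL\Omega$, $(\gamma,F_s)\mapsto(\gamma,F_1)$, is a pullback of a path fibration. Scaling down the $\ker(\pr)$--component of $F_1$ deformation retracts its base onto the set of pairs with $F_1$ in $\gamma^*\SD$. The preimage of this set is $\FHor(\R^4)$, which gives the second claim.
\end{proof}

\section{$h$--principle for horizontal embeddings.}\label{sec:main}

\subsection{The main theorem.}

\begin{theorem}\label{thm:main}
The map $\Hor(\R^4)\hookrightarrow\FHor(\R^4)$ is a weak homotopy equivalence. In particular, $\pi_1(\Hor(\R^4),\gamma)\to\pi_1(\FHor(\R^4),\gamma)$ is an isomorphism for every $\gamma\in\Hor(\R^4)$.
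\end{theorem}

What remains to be shown is the next statement, whose proof occupies Section \ref{sec:core}.

\begin{proposition}\label{prop:core}
For $n\geq0$, any map $(\D^n,\partial\D^n)\to(\Dir(\R^4),\Hor(\R^4))$ is homotopic, through maps of pairs, to a map into $\Hor(\R^4)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The proposition says that $\Hor(\R^4)\hookrightarrow\Dir(\R^4)$ is a weak equivalence. By Corollary \ref{cor:directed}, both the composite and the second arrow in
\[ \Hor(\R^4)\hookrightarrow\FHor(\R^4)\hookrightarrow\FDir(\R^4) \]
are weak equivalences. Hence so is the first arrow.
\end{proof}

\subsection{The fundamental group of $\Hor(\R^4)$.}
The proof of Theorem \ref{thm:main} needs no information about the topology of $\Emb(\NS^1,\R^4)$. To identify the group, as in \cite[Theorem 7.1.2]{FMP}, we quote that this space is connected and simply connected (Budney \cite[Proposition 3.9]{Budney}; it is reproved in \cite{FMP}). The computation below is a variant of \cite[Lemma 5.2.1]{FMP}.

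\begin{corollary}
Every connected component of $\Hor(\R^4)$ has fundamental group $\Z\oplus\Z_2$.
\end{corollary}
\begin{proof}
The components of $\SL\Omega$ are homotopy circles. The space $\SL\HH^*\simeq\SL\NS^3$ is simply connected, and its $\pi_2$ is $\Z$, measured by the degree of maps $\NS^2\times\NS^1\to\HH^*\simeq\NS^3$. So Lemma \ref{lem:fibration} and Proposition \ref{prop:core} give an exact sequence
\[ \pi_2(\Emb(\NS^1,\R^4))\longrightarrow\Z\longrightarrow\pi_1(\Hor(\R^4))\longrightarrow\Z\longrightarrow0. \]
Up to sign, the first arrow sends a sphere $\gamma_k$ to the degree of $(k,t)\mapsto\gamma_k'(t)$.

Through chords, this map is homotopic to $\Gamma(k,t)=\gamma_k(t+\pi)-\gamma_k(t)$. It is then homotopic to $e^{it}\Gamma(k,t)$, because $e^{it}$ is contractible in $\HH^*$. The last map is $\pi$--periodic in $t$, so its degree is even. On the other hand, take the circles $\gamma_k(t)=\cos t+k\sin t$, with $k$ a unit imaginary quaternion. Their derivative pulls the volume form of $\NS^3$ back to $\pm\cos^2t\,dt\wedge d\mathrm{area}$, so it has degree $\pm2$. Thus $\pi_1(\Hor(\R^4))$ is an extension of $\Z$ with kernel $\Z_2$, and any such extension is a direct product.
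\end{proof}

\section{From directed to horizontal embeddings.}\label{sec:core}

We first construct small plane arcs with prescribed moment and embedded horizontal lift. We then use them to absorb the defect of a family of directed embeddings.

\subsection{Creating moments.}

\begin{lemma}\label{lem:controller}
For every $\delta>0$ there is a family of smooth immersions $g_v:\R\to\R^2$, indexed by $v\in\R^2$ with $|v|\leq1$ and continuous in the $C^\infty$--topology, such that
\begin{itemize}
\item[(i)] $g_v(u)=(u,0)$ if $v=0$ or $|u|\geq\delta$, and $g_v([-\delta,\delta])\subseteq[-\delta,\delta]^2$,
\item[(ii)] the moment of $g_v$ is $v$, and the moment of any subarc has norm at most $2|v|+4\delta$,
\item[(iii)] if $u_0<u_1$ and $g_v(u_0)=g_v(u_1)$, then $g_v|_{[u_0,u_1]}$ has nonzero moment.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\sigma=\delta/6$, and let $(a,b)$ be either $(-3\sigma,(1,0))$ or $(3\sigma,(0,1))$. Put $U=(a-3\sigma,a+3\sigma)$. In each case we construct immersions $h_\tau$, $\tau\in[-1,1]$, which equal $(u,0)$ if $\tau=0$ or $u\notin U$, and which map $U$ into $U\times[-\delta,\delta]$. They will satisfy (iii) and have moment $\tau b$, and their subarcs will have moments of norm at most $|\tau|+2\delta$. The two intervals $U$ are disjoint, so performing both modifications, with $\tau=v_1$ and $\tau=v_2$ respectively, gives $g_v$.

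\textit{Step I. A polynomial:} Write $m(x)=(1,x,x^2)$, so that $m(x)\,dw=(dw,\theta)$. Define a quadratic polynomial $P$ by
\[ P(a+\sigma\sin\varphi)=\begin{cases}(2\sin\varphi-24\cos2\varphi)/\sigma&\text{if }b=(1,0),\\ -4\cos2\varphi/\sigma^2&\text{if }b=(0,1).\end{cases} \]
The functions $\sin^2\varphi$ and $\cos2\varphi\sin^2\varphi$ have averages $\frac12$ and $-\frac14$. It follows that
\begin{equation}\label{eq:P}
P(a\pm\sigma)>0,\qquad\frac1{2\pi}\int_0^{2\pi}(Pm)(a+\sigma\sin\varphi)\,d\varphi=(0,b).
\end{equation}

\textit{Step II. A zigzag:} Let $Z=(a-2\sigma,a+2\sigma)$ and $Z_0=[a-\sigma,a+\sigma]$. Choose smooth maps $\psi$, $\beta$ and $\xi$ on $\R$ as follows.
\begin{itemize}
\item $\psi$ is $\R^3$--valued and supported in $(a+2\sigma,a+3\sigma)$, and it satisfies $\int\langle\kappa,\psi(u)\rangle\,m(u)\,du=\kappa$ for all $\kappa\in\R^3$. It exists because $1,u,u^2$ are linearly independent on every interval.
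\item $\beta$ is positive on $Z$, vanishes elsewhere, and has integral $1$.
\item $\xi(u)=a+\sigma\sin(2\pi N(u-a)/\sigma)$ on $Z_0$, for a positive integer $N$; moreover $\xi'>0$ outside $Z_0$, and $\xi(u)=u$ outside $Z$.
\end{itemize}
Let $(\xi_\lambda,P_\lambda)$, $\lambda\in[0,2]$, be the piecewise linear path with vertices $(\Id,1)$, $(\xi,1)$ and $(\xi,P)$. Each $\xi_\lambda$ maps $Z$ into $Z$ and is the identity elsewhere. The critical values of $\xi$ are $a\pm\sigma$, so by \eqref{eq:P}
\begin{equation}\label{eq:critical}
\beta\,P_\lambda(\xi_\lambda)>0\quad\text{at every critical point of }\xi_\lambda.
\end{equation}
Define
\[ f_\lambda=\beta\,P_\lambda(\xi_\lambda)+\langle\kappa_\lambda,\psi\rangle,\qquad H_\lambda(u)=\int_{-\infty}^uf_\lambda\,m(\xi_\lambda), \]
where $\kappa_\lambda=(0,b)-\int_\R\beta\,(P_\lambda m)(\xi_\lambda)$. Then $H_\lambda$ equals $0$ to the left of $U$ and $(0,b)$ to the right of $U$.

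We claim that, for suitable $\beta$ and $N$,
\begin{equation}\label{eq:segment}
\Bigl|H_2(u)-(0,b)\int_{-\infty}^u\beta\Bigr|\leq\delta\quad\text{for all }u.
\end{equation}
Indeed, let $E(u)=\int_{-\infty}^u\beta\,\bigl[(Pm)(\xi)-(0,b)\bigr]$. As $\kappa_2=-E(+\infty)$, the left hand side of \eqref{eq:segment} is at most $\sup|E|$ times a constant depending only on $\psi$. The bracket is bounded on $Z$ independently of $N$. On $Z_0$ it has period $\sigma/N$ and, by \eqref{eq:P}, mean zero. So $\sup|E|$ becomes as small as we wish if we first put nearly all the mass of $\beta$ in $Z_0$ and then, integrating by parts on $Z_0$, take $N$ large.

\textit{Step III. The family:} Choose $\tau_0>0$ with $2\tau_0\sup_{\lambda,u}|H_\lambda(u)|\leq\delta$, and set
\[ h_\tau(u)=\Bigl(\xi_\lambda(u),\ \tau\int_{-\infty}^uf_\lambda\Bigr),\qquad\lambda=\min\{2,|\tau|/\tau_0\}. \]
Then $h_0(u)=(u,0)$, and for $\tau\neq0$ the curve $h_\tau$ is immersed by \eqref{eq:critical}. The vector $\tau H_\lambda(u)$ consists of the $w$--coordinate of $h_\tau(u)$ and the moment of $h_\tau|_{(-\infty,u]}$. It lies within distance $\delta$ of the segment from $0$ to $\tau(0,b)$: this follows from the choice of $\tau_0$ if $|\tau|\leq2\tau_0$, and from \eqref{eq:segment} otherwise. This gives all the required properties except (iii).

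\textit{Step IV. The lift is embedded:} Suppose that $h_\tau|_{[u_0,u_1]}$ is closed and has zero moment, with $u_0<u_1$. Then $\tau\neq0$, and $[u_0,u_1]\subseteq Z$ because $\xi_\lambda(u_0)=\xi_\lambda(u_1)$. The forms $dw$, $x\,dw$ and $x^2dw$ integrate to zero along this arc. Therefore
\[ 0=\int_{u_0}^{u_1}h_\tau^*\bigl(P_\lambda(x)\,dw\bigr)=\tau\int_{u_0}^{u_1}\beta\,P_\lambda(\xi_\lambda)^2\,du. \]
By Rolle's theorem $\xi_\lambda$ has a critical point in $(u_0,u_1)$, and there the last integrand is positive by \eqref{eq:critical}. This is a contradiction.
\end{proof}

\begin{remark}
For Legendrian curves in $\R^3$ one has $\theta=x\,dw$, and $P$ would have to be affine. An affine function that is positive at $a\pm\sigma$ cannot have mean zero in between, so \eqref{eq:P} has no Legendrian analogue.
\end{remark}

\subsection{Globalization.}

\begin{proof}[Proof of Proposition \ref{prop:core}]
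Let $\gamma_k=(c_k,p_k)$, $k\in\D^n$, be the family, with $c_k=(x_k,w_k)$. Its defects $e_k$ vanish for $k\in\partial\D^n$.

\textit{Step I. Remove the arcs on which $x_k$ is constant:} The function $x_k$ is not constant, since $c_k$ is a closed immersed curve. Let $x_{k,s}$, $s\geq0$, be its evolution under the heat equation, which multiplies the $j$--th Fourier coefficient by $\exp(-sj^2)$. It depends continuously on $(k,s)$, and for $s>0$ it is real analytic and nonconstant.

The linear map $L_{k,s}(f)=\int_{\NS^1}(x_{k,s},x_{k,s}^2)\,df$ sends $C^\infty(\NS^1)$ onto $\R^2$. Otherwise a nontrivial linear combination of $x_{k,s}$ and $x_{k,s}^2$ would be constant, and so would $x_{k,s}$. Gluing local right inverses with a partition of unity, we get a continuous family of right inverses $R_{k,s}:\R^2\to C^\infty(\NS^1)$. Put
\[ w_{k,s}=w_k+R_{k,s}\bigl(L_{k,0}(w_k)-L_{k,s}(w_k)\bigr). \]
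The plane curve $(x_{k,s},w_{k,s})$ has the same total moment as $c_k$. Together with the unchanged defect $e_k$, it defines a deformation of $\gamma_k$ through closed curves. For small $s$ they stay in the open set $\Dir(\R^4)$, and they are horizontal if $k\in\partial\D^n$. So we may assume that no $x_k$ is constant on an arc.

\textit{Step II. Choose the places for the controllers:} Take $\ell,\mu$ from Lemma \ref{lem:compact}(i) applied to the $c_k$, and then $\varepsilon$ from Lemma \ref{lem:compact}(ii) applied to the $\gamma_k$. Let $C$ bound the norms of $S_a$ and $S_a^{-1}$ for all values $a=x_k(t)$. Fix $0<\eta\leq1/C$ with $(2C^2+2)\eta<\varepsilon$. Cut $\NS^1$, starting at $0$, into finitely many arcs $J$ with $\int_J|e_k|\leq\eta$ for all $k$, and write $v_J(k)=\int_Je_k$.

For each $J$ we make the following choices. By Step I, the open sets $\{k:x_k'(t)\neq0\}$, $t\in\Int J$, cover $\D^n$. Hence there are finitely many distinct times $t_j\in\Int J$ and a partition of unity $\chi_j$ on $\D^n$ such that $x_k'(t_j)\neq0$ for $k$ in the compact set $K_j=\operatorname{supp}\chi_j$. Take disjoint closed arcs $I_j\subseteq\Int J$, centered at the $t_j$, such that $x_k'\neq0$ on $I_j$ for $k\in K_j$. Finally, take a smooth $1$--form $\omega_J\geq0$ of integral $1$ supported in $\Int J\setminus\bigcup_jI_j$.

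Now keep $c_k$ fixed and deform $e_k$ linearly to
\[ \bar e_k=\sum_Jv_J(k)\,\omega_J. \]
This does not change $p_k$ at the ends of the arcs $J$, and moves it by at most $2\eta<\varepsilon$ elsewhere. By the choice of $\ell$ and $\varepsilon$, the curves remain embedded. At the end they are horizontal along every $I_j$.

\textit{Step III. Trade the defect for moments:} Let $g_v$ be given by Lemma \ref{lem:controller}, for a small $\delta$. All the previous choices are fixed, and the terms $O(\delta)$ below are uniform in $k$, $s$ and $t$.

For $k\in K_j$ the arc $c_k|_{I_j}$ is a graph over the $x$--axis. So there is a shear $\Phi$, with $a=x_k(t_j)$, such that $c_k(t)=\Phi(x_k(t)-a,0)$ on $I_j$. It depends continuously on $k$. By compactness, $\Phi$ and the function $G$ in \eqref{eq:shear} are uniformly Lipschitz, and $x_k(I_j)$ contains $[a-2\delta,a+2\delta]$ once $\delta$ is small. For $s\in[0,1]$, $k\in K_j$ and $t\in I_j$, define
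\[ c_{k,s}(t)=\Phi\bigl(g_v(x_k(t)-a)\bigr),\qquad v=\pm s\,\chi_j(k)\,S_a^{-1}v_J(k), \]
where $\pm$ is the sign of $x_k'(t_j)$. Note that $|v|\leq C\chi_j(k)\eta\leq1$. In all other cases let $c_{k,s}(t)=c_k(t)$. By Lemma \ref{lem:controller}(i), the two formulas agree near $\partial I_j$ and whenever $s\chi_j(k)=0$. Thus $c_{k,s}$ is a continuous family of immersions with $c_{k,0}=c_k$ and $|c_{k,s}-c_k|=O(\delta)$.

By \eqref{eq:shear} and Lemma \ref{lem:controller}(ii),
\[ \int_{I_j}(c_{k,s}^*\theta-c_k^*\theta)=\pm S_av=s\,\chi_j(k)\,v_J(k), \]
and the same integral over a subarc of $I_j$ has norm at most $2C^2\chi_j(k)\eta+O(\delta)$. Summing over $j$, we see that the moment of $J$ has increased by $s\,v_J(k)$. Therefore the pair $(c_{k,s},(1-s)\bar e_k)$ defines a closed curve $\gamma_{k,s}=(c_{k,s},p_{k,s})$, which agrees with $\gamma_k$ at the ends of every $J$. Moreover, for small $\delta$,
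\begin{equation}\label{eq:close}
|\gamma_{k,s}-\gamma_k|\leq2C^2\eta+2\eta+O(\delta)<\varepsilon.
\end{equation}
The homotopy $\gamma_{k,s}$ begins where the one of Step II ends, and $\gamma_{k,1}$ has zero defect. For $k\in\partial\D^n$ all the $v_J(k)$ vanish, so both homotopies are constant.

\textit{Step IV. Check that $\gamma_{k,s}$ is embedded:} Suppose that $\gamma_{k,s}(t)=\gamma_{k,s}(t')$ with $t\neq t'$. By \eqref{eq:close} we have $\dist(t,t')<\ell$. Hence
\[ 0<\mu\dist(t,t')\leq|c_k(t)-c_k(t')|=O(\delta). \]
In particular $c_{k,s}$ differs from $c_k$ at one of the two times, say at $t$. Then, for some $j$, we have $k\in K_j$, $t\in I_j$ and $|x_k(t)-x_k(t_j)|<\delta$. So $t$, and therefore also $t'$, is at distance $O(\delta)$ from $t_j$. For small $\delta$ both times lie in $I_j$.

The arc of $c_{k,s}|_{I_j}$ between them is the image under $\Phi$ of a closed subarc of $g_v$. Its moment is nonzero, by Lemma \ref{lem:controller}(iii) and \eqref{eq:shear}. But the defect vanishes on $I_j$, so this moment equals $\pm(p_{k,s}(t')-p_{k,s}(t))=0$. This contradiction shows that $\gamma_{k,s}\in\Dir(\R^4)$ for all $k$ and $s$, and so $\gamma_{k,1}\in\Hor(\R^4)$.
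\end{proof}

\end{document}
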